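\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SO}{SO}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
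\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}

\title[Mordell--Weil ranks and K3 surfaces]{Mordell--Weil ranks and N\'eron--Severi lattices of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider K3 surfaces whose transcendental lattice has multiplication by a given order in a CM field.
They move in families of dimension up to nine.
We bound the discriminant of the N\'eron--Severi lattice in terms of the Mordell--Weil rank of one fixed abelian variety, taken over a field of definition of the lattice and of a fixed level structure.
The degree of the field does not enter.
For these surfaces, Shafarevich's finiteness conjecture thus follows from Honda's conjecture on ranks.
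We also prove unconditional finiteness in an explicit rational family with four moduli, and obtain bounds for Brauer groups.
\end{abstract}

\maketitle

\section{Introduction}

Infinitely many lattices occur as N\'eron--Severi lattices of complex K3 surfaces.
Shafarevich conjectured that only finitely many of them occur over number fields of bounded degree \cite{Sha}.

He proved this for singular K3 surfaces, that is, in Picard number 20.
There the reason is class field theory.
A singular K3 surface of discriminant $d$ can be defined, along with all its divisor classes, over the ring class field $H(d)$, as shown by Hulek and Sch\"utt \cite[Thm.~2.4]{HS}.
Conversely, any field containing $\sqrt d$ with this property contains $H(d)$ \cite{Sc}.
Hence a large discriminant forces a large field.
Orr and Skorobogatov extended the finiteness to all K3 surfaces of CM type \cite{OS}.
These surfaces have no moduli.
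Beyond them, the conjecture is known for the fibres of any one family over a curve (see \cite{OSZ}), and there are conditional results \cite{OSZ}, \cite{Va}.

This paper treats a class of K3 surfaces which contains the singular ones, but also families of large dimension.
Let $\OO$ be an order in a CM field $E\subset\C$.
We say that a complex K3 surface $X$ has \emph{multiplication by $\OO$} if $\OO$ acts on the transcendental lattice by Hodge endomorphisms, and acts on the 2-form through the inclusion $\OO\subset\C$.
No condition is put on the Picard number.
For example, an automorphism which multiplies the 2-form by $\zeta\neq\pm1$ gives multiplication by $\Z[\zeta]$.

Our main result says that a large discriminant still forces a large field, provided that size is measured by a Mordell--Weil rank.
All number fields are subfields of $\C$.

\begin{Theorem}
\label{thm}
Let $\OO$ be an order in a CM field $E$.
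There are an integer $N>0$, an abelian variety $A$ over $E$ and constants $C(r)$, $r\geq 0$, with the following property.
Let $X$ be a K3 surface with multiplication by $\OO$ over a number field $L\supset E$.
If $\Gal(\bar\Q/L)$ acts trivially on $\NS(X_{\bar\Q})$ and on $H^2(X_{\bar\Q},\mu_N)$, then
\[
|\disc\NS(X_{\bar\Q})|\leq C(\rank A(L)).
\]
If $E$ is imaginary quadratic, then $A_{\bar\Q}$ is isogenous to a power of an elliptic curve with CM by $E$.
\end{Theorem}

Neither the degree of $L$ nor the reduction of $X$ plays a role.
So the theorem gives finitely many lattices over any fixed number field, and even over infinite extensions where $A$ has finite rank (Example \ref{Ex:tower}).
Moreover, its hypotheses can be met after an extension whose degree is bounded in terms of $\OO$.
Honda conjectured that $\rank A(L)$ grows at most linearly with $[L:\Q]$ \cite{Ho} (see also \cite{Pa}).
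Any bound in terms of the degree suffices for us:

\begin{Corollary}
\label{Cor:Honda}
Assume Honda's conjecture.
Then Shafarevich's conjecture holds for K3 surfaces with multiplication by a given order $\OO$.
In particular, it holds for all K3 surfaces with an automorphism that acts on the 2-form by a root of unity other than $\pm1$.
\end{Corollary}

In some families we can dispense with the level structure altogether.
The following one is parametrised by an affine space, so it has plenty of members over any number field.

\begin{Theorem}
\label{thm2}
Let $k$ be a number field.
For $s_1,\dots,s_5\in k^\times$ with distinct squares, put $p(t)=\prod_i(t-s_i^2)$ and consider the elliptic K3 surface
\[
X_s:\;\;\; y^2=x^3+(\disc p)^2\,t\,p(t)^2.
\]
Among those $X_s$ whose sections are all defined over $k$, only finitely many N\'eron--Severi lattices and Mordell--Weil lattices occur.
\end{Theorem}

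Theorems \ref{thm} and \ref{thm2} are unconditional.
We do not prove Shafarevich's conjecture itself; what remains is discussed in \ref{ss:open}.

There are three parts to the proof of Theorem \ref{thm}.
In Section \ref{s:K3} we place all our surfaces on special subvarieties of a single ball quotient and reduce to a statement about this variety (Theorem \ref{Thm:Sh}).
A point on a special subvariety lifts to covers of arbitrarily high level without enlarging its field of definition.
Section \ref{s:theta} shows that theta functions give these covers many independent maps to one abelian variety $A$.
In Section \ref{s:heights} we use heights to see that the images of our points cannot stay in groups of bounded rank.

Several of these ideas have predecessors.
One Shimura variety is used for K3 surfaces of all degrees in \cite{She} and \cite{OS}.
Valloni lifts Noether--Lefschetz points to covers and then applies the Bombieri--Lang conjecture \cite{Va}.
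Dimitrov and Ramakrishnan control rational points on Picard modular surfaces through Albanese varieties \cite{DR1}, \cite{DR2}.
Playing many maps to $A$ against a rank is the method of Dem'janenko and Manin \cite{Ma}; for points of bounded height we borrow from the proofs of the Bogomolov conjecture \cite{U}, \cite{Z2}.
Independence results for CM points on curves can be found in \cite{BP}, \cite{PT}.

Section \ref{s:three} specialises to automorphisms of order three and proves Theorem \ref{thm2}.
Section \ref{s:last} concerns Brauer groups, fields of finite rank and open problems.

\section{K3 surfaces and ball quotients}
\label{s:K3}

\subsection{Hermitian spaces}

Let $F$ be the maximal real subfield of $E$.
We write $\A$ and $\A_f$ for the adeles and finite adeles of $\Q$, and $\hat M=M\otimes\hat\Z$ for a lattice $M$.
Subspaces of $E$-vector spaces are always $E$-subspaces.

A hermitian space $(V,h)$ over $E$ is \emph{of K3 type} if it has signature $(\dim V-1,1)$ at the given real place of $F$ and is positive definite at the others.
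Let $G=\U(V)$, viewed as a group over $\Q$, and let $\B$ be the ball of negative lines in $V\otimes_E\C$.
Each $z\in\B$ defines a polarised Hodge structure of weight zero on $V$ with $V^{1,-1}=z$.
We obtain a Shimura variety
\[
\Sh(V)(\C)=G(\Q)\backslash\big(\B\times G(\A_f)\big),
\]
with quotients $\Sh_K=\Sh(V)/K$ for compact open $K\subset G(\A_f)$.
It has a canonical model over $E$, and $G(\A_f)$ acts over $E$ \cite{De}.
If $T\subset V$ is a subspace of K3 type, we let $\U(T)$ act trivially on $T^\bot$.
The map $\Sh(T)\to\Sh(V)$ is then defined over $E$.

For $z\in\B$, let $T_z\subset V$ be the smallest subspace with $z\subset T_z\otimes_E\C$.
It is non-degenerate and of K3 type.

\subsection{Period points over number fields}

Let $X$ be a K3 surface with multiplication by $\OO$, and let $T\subset H^2(X_\C,\Z(1))$ be its transcendental lattice.
A Hodge endomorphism of $T_\Q$ is determined by its action on the 2-form, and the adjoint of $a\in E$ is $\bar a$ \cite{Za}.
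Hence there is a unique hermitian form $h$ on $T_\Q$ with
\[
\Tr_{E/\Q}h(x,y)=-(x.y).
\]
It is of K3 type, and the period $z=H^{2,0}(X)$ satisfies $T_z=T_\Q$.

Suppose that $X$ is defined over a number field $L\supset E$.
As in \cite{HS}, we say that $\NS(X)$ is \emph{defined over $L$} if Galois acts trivially on the geometric N\'eron--Severi group.
The action of $\sigma\in\Aut(\C/L)$ on $H^2(X_\C,\hat\Z(1))$ is then given by an isometry $\rho_\sigma$ of $\hat T$.

\begin{Proposition}
\label{Prop:rec}
Assume that $\NS(X)$ is defined over $L$ and that every $\rho_\sigma$ has determinant one on $T\otimes\Z_2$.
Then $\rho_\sigma\in\U(T_\Q)(\A_f)$, and $\sigma[z,1]=[z,\rho_\sigma]$ in $\Sh(T_\Q)$.
\end{Proposition}

\begin{proof}
Let $P\supset T$ be the orthogonal complement of a primitive ample class.
The period map for polarised K3 surfaces with trivialised $2$-adic determinant is defined over $\Q$, and it identifies primitive cohomology with the tautological local system (\cite{Ri}, \cite[Cor.~5.4, Prop.~5.6]{MP}).
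This means that $\sigma[z,1]=[z,\rho_\sigma]$ on the Shimura variety of $\SO(P)$.

Write $\sigma[z,1]=[z',g']$ in $\Sh(T_\Q)$.
The map to the Shimura variety of $\SO(P)$ is defined over $E$.
So there is $\gamma\in\SO(P_\Q)$ with $\gamma z'=z$ and $\gamma g'=\rho_\sigma$.
By the second equation, $\gamma$ is trivial on $T^\bot$.
For $a\in E$, the map $\gamma a\gamma^{-1}$ is a Hodge endomorphism of $T_\Q$ acting on $z$ by $a$, so it equals $a$.
Thus $\gamma$ is unitary, and both claims follow.
\end{proof}

\subsection{Split points}

Let $V$ be of K3 type with $\dim V\geq3$, and let $K\subset G(\A_f)$ be compact open.
Guided by Proposition \ref{Prop:rec}, we call $[z,g]\in\Sh(V)$ \emph{$K$-split} over a number field $L\supset E$ if for each $\sigma\in\Aut(\C/L)$
\[
\sigma[z,g]=[z,\rho g]\;\;\;\text{ for some }\;\rho\in\U(T_z)(\A_f)\cap gKg^{-1}.
\]
In \ref{ss:Weil} and \ref{ss:forms} we attach to $V$ a smooth representation $\cS\neq 0$ of $G(\A_f)$ and an abelian variety $A$ over $E$.
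We say that $K$ is a \emph{theta level} if it fixes a non-zero vector of $\cS$.
Every sufficiently small $K$ is a theta level.

\begin{Theorem}
\label{Thm:Sh}
Let $K$ be a theta level and $r\geq0$.
Consider all points $[z,g]$ which are $K$-split over some number field $L$ with $\rank A(L)\leq r$.
Then the pairs $(T_z,gK)$ fall into finitely many $G(\Q)$-orbits.
\end{Theorem}

The proof takes up Sections \ref{s:theta} and \ref{s:heights}.
First we explain how it yields Theorem \ref{thm}.

\subsection{One lattice for all surfaces}
\label{ss:lattice}

Choose $a\in\OO_F$ which is negative at the given real place and positive at the others.
Consider the hermitian lattice
\[
\Lambda=\langle a\rangle\perp(E_8^3\otimes\OO_E),\;\;\;\; V=\Lambda_\Q.
\]

\begin{Lemma}
\label{Lem:emb}
Let $(M,h_1)$ be an integral hermitian $\OO_E$-lattice of K3 type and rank at most $12$.
There are an isometric embedding $(M_\Q,2h_1)\subset V$ and $g\in G(\A_f)$ such that $M=M_\Q\cap g\hat\Lambda$.
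\end{Lemma}

\begin{proof}
Over $\hat\Z$, the lattice $E_8$ is a sum of four hyperbolic planes.
Hence $\hat\Lambda$ has twelve hyperbolic planes $\langle e_j,e_j'\rangle$ as orthogonal summands.
For a basis $(b_j)$ of $\hat M$ over $\hat\OO_E$, the rule
\[
b_j\mapsto e_j+\sum_k h_1(b_j,b_k)\,e_k'
\]
embeds $(\hat M,2h_1)$ isometrically as a direct summand of the module $\hat\Lambda$.
The signatures allow embeddings at the real places as well.
By the Hasse principle for hermitian forms, $(M_\Q,2h_1)$ embeds into $V$.
By Witt's theorem, some $g_p\in G(\Q_p)$ carries the local embedding at $p$ to the global one.
For almost all $p$, both are embeddings of unimodular lattices over an unramified algebra.
Their complements are then isometric, and we can take $g_p\in\U(\Lambda_p)$.
Put $g=(g_p)$.
\end{proof}

Fix $N_1$ such that the principal congruence subgroup $K\subset\U(\hat\Lambda)$ of level $N_1$ is a theta level.
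Let $f=[\OO_E:\OO]$, and put
\[
c=f^2|\disc E|,\;\;\;\; N=4cN_1.
\]
Let $X$ and $L$ be as in Theorem \ref{thm}, with this $N$ and with the abelian variety $A$ attached to $V$.
We equip $T_\Q$ with the form $h_1=ch$ and write $M^\sharp$ for the $h_1$-dual of an $\OO_E$-lattice $M$.

\begin{Proposition}
\label{Prop:M}
Let $M\subset T_\Q$ be an integral $\OO_E$-lattice of full rank such that
\begin{equation}
\label{eq:triv}
(\rho_\sigma-1)\hat M^\sharp\subset 2N_1\hat M\;\;\;\text{ for all }\sigma\in\Aut(\C/L).
\end{equation}
Then $(M,h_1)$ belongs to a finite set of isometry classes which depends only on $\OO$ and $\rank A(L)$.
\end{Proposition}

\begin{proof}
The rank of $M$ is at most $10$, so Lemma \ref{Lem:emb} applies.
The orthogonal projection of $g\hat\Lambda$ to $T\otimes\A_f$ lies in $\frac12\hat M^\sharp$.
Hence $(\rho_\sigma-1)g\hat\Lambda\subset N_1\hat M$, so that $\rho_\sigma\in gKg^{-1}$.
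Since $4\mid N$, Proposition \ref{Prop:rec} applies and shows that $[z,g]$ is $K$-split over $L$.
The $G(\Q)$-orbit of $(T_z,gK)$ determines $M=T_z\cap g\hat\Lambda$ up to isometry.
Now use Theorem \ref{Thm:Sh}.
\end{proof}

\subsection{Proof of Theorem \ref{thm} and Corollary \ref{Cor:Honda}}
\label{ss:proof}

Take $M=\OO_ET$, so that $fM\subset T\subset M$.
On $M$, the form $f^2h$ has values in the inverse different.
Hence $h_1$ is integral on $M$.
Also $cM^\sharp$ is contained in the dual lattice $T^\vee$ for the intersection form.
Since $T^\vee$ is the projection of $H^2(X_\C,\Z(1))$ to $T_\Q$, the hypotheses give $(\rho_\sigma-1)\hat T^\vee\subset N\hat T$.
Thus \eqref{eq:triv} holds.
Proposition \ref{Prop:M} leaves finitely many possibilities for $M$, hence for $T$, and $|\disc\NS(X)|=|\disc T|$.
The last assertion of the theorem is part of Proposition \ref{Prop:forms} below.

For the corollary, note that Galois acts on $\NS(X)$ through a finite subgroup of $\mathrm{GL}_{20}(\Z)$ and on $H^2(X_{\bar\Q},\mu_N)$ through $\mathrm{GL}_{22}(\Z/N\Z)$.
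Both groups have bounded order.
Finally, only finitely many roots of unity $\zeta$ occur, as $[\Q(\zeta):\Q]\leq\rank T$.
\qed

\begin{Example}
Let $Y$ be an Enriques surface with an automorphism acting non-trivially on $H^0(Y,2K_Y)$.
A lift to the K3 cover multiplies the 2-form by some $\zeta$ with $\zeta^2\neq1$.
So Theorem \ref{thm} and Corollary \ref{Cor:Honda} apply to these covers, whether or not they are singular.
\end{Example}

\section{Theta forms on ball quotients}
\label{s:theta}

Throughout this section $V$ is of K3 type with $\dim V\geq 3$.
We recall how theta functions produce 1-forms on $\Sh(V)$, and then follow these forms along the monodromy of a subvariety.
The outcome is Proposition \ref{Prop:rank}.

\subsection{Weil representation}
\label{ss:Weil}

Choose $\varepsilon\in E^\times$ with $\bar\varepsilon=-\varepsilon$.
Then $\langle u,u'\rangle=\Tr_{E/\Q}(\varepsilon h(u,u'))$ is a symplectic form on $V$.
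Let $\psi$ be the character of $\A/\Q$ with $\psi(x)=e^{2\pi ix}$ on $\R$.
The Heisenberg group acts on the Schwartz space $\cS_\infty\otimes\cS$ of an adelic Lagrangian, where $\cS$ is the factor at the finite places.
It acts by operators $\tau(u)$, $u\in V_\A$, with
\[
\tau(u)\tau(u')=\psi(\tfrac12\langle u,u'\rangle)\,\tau(u+u').
\]
Let $\mu$ be a Hecke character of $E$ which restricts to the quadratic character of $E/F$.
It defines the Weil representation of $G(\A)$ on the same space, with $g\tau(u)g^{-1}=\tau(gu)$.
The theta distribution $\Theta$, given by summation over the rational points of the Lagrangian, is invariant under $\tau(V)$ and $G(\Q)$ \cite[\S3]{GR}.
For $\varphi\in\cS$, the map $u\mapsto\tau(u)\varphi$ is locally constant on $V\otimes\A_f$.

We choose the infinity type of $\mu$ and the sign of $\varepsilon$ so that $\cS_\infty$ contains the representation of $G(\R)$ with non-zero cohomology of type $(1,0)$; see \cite[Ch.~VIII]{BW} or \cite[App.~D]{Liu}.
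In other words, there is a non-zero $G(\R)$-equivariant closed $(1,0)$-form $v\mapsto\varphi_v$ on $\B$ with values in $\cS_\infty$.
The isotropy representation of $\B$ is irreducible, so $\varphi_v\neq0$ for every tangent vector $v\neq 0$.

\subsection{One-forms and Albanese varieties}
\label{ss:forms}

For $\varphi\in\cS$ and a tangent vector $v$ at $(z,g)\in\B\times G(\A_f)$, put
\[
\omega_\varphi(v)=\Theta(\varphi_v\otimes g\varphi).
\]
This is a closed holomorphic 1-form, invariant under $G(\Q)$, and $\varphi\mapsto\omega_\varphi$ is $G(\A_f)$-equivariant.
Such forms go back to Kazhdan \cite{Kaz} and Shimura \cite{Shi}.

We need Liu's description of the Albanese varieties of the smooth compactifications of the $\Sh_K$ \cite[Thm.~1.1, Prop.~4.13, Thm.~4.18]{Liu}.
Over $E$, they are isogenous to products of abelian varieties $A_\mu$ with CM defined over $E$, indexed by Galois orbits of Hecke characters.
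In the limit over $K$, their first cohomology is a direct sum of pairwise non-isomorphic representations $\omega(\mu,\varepsilon,\chi)$.
Here $\omega(\mu,\varepsilon,\chi)$ is the largest quotient with central character $\chi$ of the finite Weil representation for $(\mu,\varepsilon)$.
All summands with a given $\mu$ belong to the isotypic factor of a single one of these abelian varieties.
We let $A$ be this variety for the $\mu$ chosen above.

\begin{Proposition}
\label{Prop:forms}
Let $\varphi\in\cS$ be fixed by a compact open subgroup $K$.
Then $\omega_\varphi$ is a complex linear combination of forms $f^*\nu$, where $f:\Sh_K\to A$ is a morphism over $E$ and $\nu\in H^0(A_\C,\Omega^1)$.
If $F=\Q$, then $A_{\bar\Q}$ is isogenous to a power of an elliptic curve with CM by $E$.
\end{Proposition}

\begin{proof}
We may replace $K$ by a neat normal open subgroup $K'$, since we can afterwards sum the translates of each $f$ over $K/K'$.

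First, $\omega_\varphi$ extends to the toroidal compactification.
Indeed, the boundary divisors are contracted to the finitely many cusps, so their classes are independent, and removing them does not change $H^1$.
Hence $\omega_\varphi=\eta+\bar\eta'+du$, where $\eta,\eta'$ are holomorphic on the compactification and $u$ is pluriharmonic.
As $\dim\B\geq2$, any two points of a component of $\Sh_K$ lie on a complete connected curve.
So $du=0$ and $\omega_\varphi=\eta$.

The image of $\varphi\mapsto\omega_\varphi$ is a quotient of $\cS$.
It therefore lies in the summands with our $\mu$, which are spanned by pull-backs under $E$-homomorphisms from the Albanese variety to $A$.
Albanese torsors have finite order, so a multiple of each such homomorphism is induced by an $E$-morphism $\Sh_K\to A$.

Finally, the reflex field of the CM type of $A$ is contained in $E$.
If $E$ is quadratic, the type is thus induced from $E$.
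\end{proof}

\subsection{Theta functions}

Fix $0\neq\varphi_0\in\cS$ and a compact open subgroup $K$ fixing it.
Choose an $\OO_E$-lattice $\Lambda_0\subset V$ such that $\hat\Lambda_0$ is $K$-stable and $\tau(\hat\Lambda_0)$ fixes $\varphi_0$.
We work on the real torus
\[
\TT=V\backslash V_\A/\hat\Lambda_0=V_\R/\Lambda_0,
\]
and write $\TT_W$ for the subtorus given by a subspace $W$.
For a tangent vector $v\neq0$ of $\B$, define
\[
\Phi(u)=\Theta\big(\tau(u)(\varphi_v\otimes\varphi_0)\big),\;\;\; u\in V_\A.
\]

\begin{Lemma}
\label{Lem:Phi}
The function $|\Phi|$ descends to a continuous function on $\TT$ which is not identically zero.
If $W\neq0$ is non-degenerate, then $|\Phi|$ has a zero on every coset of $\TT_W$.
\end{Lemma}

\begin{proof}
Translation by $V$ or $\hat\Lambda_0$ multiplies $\Phi$ by numbers of modulus one.
Along the dual Lagrangian, $\Phi$ is up to such factors a Fourier series whose coefficients are the values of $\varphi_v\otimes\varphi_0$.
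Hence $\Phi\neq0$.

For $u\in V_\R$ and $\lambda\in\Lambda_0\subset V_\R$ we have $\Phi(u+\lambda)=e^{\pi i\langle u,\lambda\rangle}\Phi(u)$.
Suppose that $\Phi$ has no zero on a coset of $W_\R$, and write $\Phi=e^{2\pi i\phi}$ there.
Then
\[
\phi(u+\lambda)-\phi(u)=\tfrac12\langle u,\lambda\rangle+n_\lambda\;\;\;\text{ for }\lambda\in\Lambda_0\cap W,
\]
with constants $n_\lambda$.
Computing $\phi(u+\lambda+\lambda')$ in both orders gives $\langle\lambda,\lambda'\rangle=0$ for all $\lambda,\lambda'\in\Lambda_0\cap W$.
This is impossible.
\end{proof}

\subsection{Monodromy of a subvariety}
\label{ss:mono}

Let $K_1\subset K$ be neat and open, and put $\Gamma_1=G(\Q)\cap K_1$.
Let $Z\subset\Gamma_1\backslash\B$ be a smooth irreducible locally closed subvariety of positive dimension.
Choose a connected component $\tilde Z$ of its preimage in $\B$, with stabiliser $\Delta\subset\Gamma_1$.
Let $V_0\subset V$ be the subspace of vectors with finite $\Delta$-orbit.
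By neatness, $\Delta$ fixes $V_0$ pointwise.
Put $W=V_0^\bot$.

\begin{Lemma}
\label{Lem:mono}
We have $V=V_0\oplus W$, and $T_z\subset W$ for all $z\in\tilde Z$.
No subspace of $W$ other than $0$ and $W$ is stable under a subgroup of finite index in $\Delta$.
\end{Lemma}

\begin{proof}
By the theorem of the fixed part \cite[Thm.~7.22]{Sch}, $V_0$ is a sub-Hodge structure which is constant along $\tilde Z$.
The line $V^{1,-1}$ is not constant, so $V_0$ has type $(0,0)$.
Hence $V_0$ is totally definite and orthogonal to every $z\in\tilde Z$.
This gives the first sentence.

Let $U\subset W$ be stable under a subgroup $\Delta'$ of finite index.
If $U$ is degenerate, its radical is an isotropic line.
Then $F=\Q$, and $\Delta'$ acts on this line through the finite group $\OO_E^\times$.
This contradicts $V_0\cap W=0$.
So $U$ is non-degenerate, and one of $U$ and $U^\bot\cap W$ is totally definite.
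On that subspace $\Delta'$ acts through a finite group, so it is zero.
\end{proof}

\subsection{Independence of theta forms}

We identify $\B$ with $\B\times\{1\}$.
Fix a vector $0\neq x\in W\otimes\Q_2$, and put
\[
\cU=(V_0\otimes\A_f)+(E\otimes\Q_2)\,x\;\subset\; V\otimes\A_f,\;\;\;\;\;\omega_u=\omega_{\tau(u)\varphi_0}\;\;\text{ for }u\in\cU.
\]

\begin{Proposition}
\label{Prop:rank}
Let $v\neq0$ be a tangent vector of $\B$, and let $\Delta'\subset\Delta$ have finite index.
Then the matrix $\big(\omega_u(\delta_*v)\big)_{u\in\cU,\,\delta\in\Delta'}$ has infinite rank.
\end{Proposition}

\begin{proof}
Since $\delta$ preserves $\Theta$ and fixes $\varphi_0$, the entries are $\Phi(\delta^{-1}u)$.
Suppose that the rank is finite.
Then the functions $u\mapsto\Phi(\delta u)$ on $\cU$ are determined by their values at finitely many points.
As $\Phi$ is locally constant on $V\otimes\A_f$, we can shrink $\Delta'$ by a congruence condition so that
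\[
\Phi(\delta u)=\Phi(u)\;\;\;\text{ for all } u\in\cU,\;\delta\in\Delta'.
\]
The image of $V_0\otimes\A_f$ is dense in $\TT_{V_0}$.
The image of $(E\otimes\Q_2)x$ is a non-zero divisible $\OO_E$-submodule of $\TT_W$.
So its closure is $\TT_U$ for a subspace $0\neq U\subset W$.
Consequently, the closed set
\[
\Sigma=\big\{(b,b')\in\TT_W^2:\;|\Phi|(w+b)=|\Phi|(w+\delta b')\;\text{ for all }w\in\TT_{V_0},\,\delta\in\Delta'\big\}
\]
contains the diagonal of $\TT_U^2$.
It is stable under $1\times\Delta'$.

Choose a subspace $P\subset W\oplus W$ of maximal dimension such that $P\not\subset W\oplus0$ and its torus $\TT_P$ lies in $\Sigma$.
We claim that $P$ has finitely many translates under $1\times\Delta'$.
Otherwise, let $P'$ be a minimal subspace containing infinitely many of them.
Consider a non-trivial character of $\TT_{P'}$.
The largest subspace on whose torus it is trivial is proper in $P'$, so it contains only finitely many translates.
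By Weyl's criterion, the tori of the translates in $P'$ equidistribute in $\TT_{P'}$.
Thus $\TT_{P'}\subset\Sigma$, against the choice of $P$.

So $P$ is stable under $1\times\Delta''$ for some $\Delta''$ of finite index.
Take $(b,b')\in P$ with $b'\neq0$.
Since $b'\notin V_0$, some $\delta\in\Delta''$ moves $b'$, and $(0,\delta b'-b')\in P$.
Hence $P\cap(0\oplus W)$ is non-zero and stable under $\Delta''$.
By Lemma \ref{Lem:mono} it equals $0\oplus W$.
This means that $|\Phi|$ is constant on every coset of $\TT_W$, which contradicts Lemma \ref{Lem:Phi}.
\end{proof}

\section{Heights of split points}
\label{s:heights}

We now prove Theorem \ref{Thm:Sh} by contradiction.
A bound for the rank will make almost all maps to $A$ small at our points.
We then rule out points of large height and points of bounded height in turn.

\subsection{A generic sequence}
\label{ss:seq}

Suppose that infinitely many orbits occur.
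The set $G(\Q)\backslash G(\A_f)/K$ is finite, so we may assume that infinitely many occur with the same $g$.
Replacing $K$ by the theta level $gKg^{-1}$, we reduce to $g=1$.
Let $\varphi_0\neq0$ be fixed by $K$.

We obtain points $y_i=[z_i,1]$ which are $K$-split over fields $L_i$ with $\rank A(L_i)\leq r$, such that the spaces $T_i=T_{z_i}$ are pairwise inequivalent under $G(\Q)\cap K$.
Put $H_i=K\cap\U(T_i)(\A_f)$.
For any open subgroup $K'\subset K$, splitness gives
\begin{equation}
\label{eq:lift}
H_i\subset K'\;\;\Longrightarrow\;\;\text{the image of $y_i$ in $\Sh_{K'}$ is $L_i$-rational.}
\end{equation}
Let $\Gamma_1$ be as in \ref{ss:mono}.
The images $p_i$ of the $z_i$ in $\Gamma_1\backslash\B$ are distinct algebraic points.
Take an irreducible subvariety over $\bar\Q$ of minimal dimension containing infinitely many of them, and let $Z$ be its smooth locus.
Then $n=\dim Z>0$.
After passing to a subsequence, $(p_i)$ is \emph{generic} in $Z$: every proper closed subset contains only finitely many terms.
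Translating by $\Gamma_1$, we may assume that all $z_i$ lie in $\tilde Z$.

The $T_i$ are distinct subspaces of $W$, so we may assume $T_i\neq W$.
Choose $x_i\in\Lambda_0\cap W\cap T_i^\bot$ not divisible by $2$ in $\Lambda_0$.
Along a further subsequence, the $x_i$ converge $2$-adically to a vector $0\neq x\in W\otimes\Q_2$.
We use this $x$ to define $\cU$.

\subsection{Maps with rational values}

Let $\cM$ be the group of $E$-morphisms $f:\Sh(V)\to A$ of finite level such that $f(y_i)\in A(L_i)$ for all large $i$.
It is countable.

\begin{Lemma}
\label{Lem:M}
For $u\in\cU$, the form $\omega_u$ is a linear combination of forms $f^*\nu$ with $f\in\cM$.
\end{Lemma}

\begin{proof}
Write $u=w+ax$ with $w\in V_0\otimes\A_f$ and $a\in E\otimes\Q_2$.
For large $i$ we have $\tau(u)\varphi_0=\tau(w+ax_i)\varphi_0$.
The group $H_i$ fixes $w$, $x_i$ and $\varphi_0$.
So it lies in the stabiliser $K'$ of $\tau(u)\varphi_0$ in $K$.
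Apply Proposition \ref{Prop:forms} to $K'$ and use \eqref{eq:lift}.
\end{proof}

We regard $f\in\cM$ as a map on $\tilde Z$.
Its differential $df$ is a holomorphic 1-form with values in $\mathrm{Lie}\,A_\C$.
We extend $f\mapsto df$ linearly to $\cM_\R=\cM\otimes\R$.

\begin{Corollary}
\label{Cor:codim}
Let $v\neq0$ be a tangent vector of $\tilde Z$, and let $\Delta'\subset\Delta$ have finite index.
The space of $f\in\cM_\R$ with $df(\delta_*v)=0$ for all $\delta\in\Delta'$ has infinite codimension.
\end{Corollary}

\begin{proof}
Otherwise the functions $\delta\mapsto(f^*\nu)(\delta_*v)$, for $f\in\cM$ and all $\nu$, span a space of finite dimension.
By Lemma \ref{Lem:M}, this contradicts Proposition \ref{Prop:rank}.
\end{proof}

\subsection{A limit of height pairings}
\label{ss:limit}

Embed $Z$ into a projective space, and let $h_i$ be the maximum of $1$ and the absolute logarithmic height of $p_i$.
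We may assume that $(h_i)$ either tends to infinity or is bounded.
Fix a symmetric ample line bundle $\cL$ on $A$, with N\'eron--Tate height $\hat h$ and translation invariant curvature form $\kappa$.

Any finite subset of $\cM$ is defined over $\bar\Q$ on a connected finite \'etale cover $Z'=\Delta'\backslash\tilde Z$ of $Z$.
The images $p_i'$ of the $z_i$ are generic in $Z'$.
Let $Y$ be a smooth projective compactification of $Z'$ to which the map to projective space extends.
Maps to $A$ extend to $Y$ automatically.
The pull-back $H$ of the hyperplane class is big.
Hence $\hat h(f(y_i))=O(h_i)$ for each $f\in\cM$.
By a diagonal argument we may assume that
\[
q(f)=\lim_{i\to\infty}\hat h(f(y_i))/h_i
\]
exists for all $f\in\cM$.
It extends to a positive semi-definite quadratic form on $\cM_\R$, given by the same formula.

Any $r+1$ elements of $\cM$ have dependent values at $y_i$ for large $i$.
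So their Gram determinant for $q$ vanishes.
It follows that
\[
\cM_0=\{f\in\cM_\R:\;q(f)=0\}
\]
is a subspace of codimension at most $r$.
This is the only place where the rank is used.

\begin{Lemma}
\label{Lem:imm}
There are $f_1,\dots,f_s\in\cM_0$ and $z\in\tilde Z$ such that $(df_1,\dots,df_s)$ is injective on the tangent space of $\tilde Z$ at $z$.
\end{Lemma}

\begin{proof}
Choose the $f_j$ and $z$ so that the kernel has the smallest possible dimension, and suppose that it contains $v\neq0$.
The $df_j$ are invariant under some $\Delta'$ of finite index.
For $\delta\in\Delta'$, the kernel at $\delta z$ has the same dimension and contains $\delta_*v$.
By minimality, $df(\delta_*v)=0$ for every $f\in\cM_0$.
This contradicts Corollary \ref{Cor:codim}.
\end{proof}

By the theorem of the cube, $f\mapsto f^*\cL$ is quadratic, also when $\cL$ carries its canonical adelic metric.
So it extends to real combinations.
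Any tuple as in Lemma \ref{Lem:imm} thus gives, on a suitable $Y$, a metrised $\R$-line bundle
\[
\bar D=\sum_j f_j^*\bar\cL\;\;\;\text{ with curvature }\;\;\alpha=\sum_j f_j^*\kappa.
\]
The form $\alpha$ is semi-positive, and positive definite at the image of $z$.
Hence the underlying class $D$ is nef with $D^n>0$, so it is big.
On the other hand,
\begin{equation}
\label{eq:small}
h_{\bar D}(p_i')=\sum_j\hat h(f_j(y_i))=o(h_i).
\end{equation}

\subsection{Small points}

When $(h_i)$ is bounded, \eqref{eq:small} says that the $p_i'$ are small.
We need the equidistribution argument of Szpiro, Ullmo and Zhang \cite{SUZ}, here with real coefficients.
Let $k$ be a number field over which $Y$ and the maps involved are defined.

\begin{Lemma}
\label{Lem:equi}
Assume that $(h_i)$ is bounded.
Let $\chi$ be a smooth real function on $Y(\C)$ such that $\alpha$ is positive definite on its support.
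Then the mean $m_i(\chi)$ of $\chi$ over the $\Gal(\bar\Q/k)$-orbit of $p_i'$ tends to $\int\chi\,\alpha^n/\int\alpha^n$.
\end{Lemma}

\begin{proof}
Let $\bar D_\lambda$ arise from $\bar D$ by multiplying the metric at the given archimedean place by $e^{-\lambda\chi}$.
This adds $a\lambda m_i(\chi)$ to the height of $p_i'$, where $a>0$ is the weight of the place.
For small $|\lambda|$, the curvature stays positive definite on the support of $\chi$.
We claim that, with normalised intersection numbers,
\[
\liminf_i h_{\bar D_\lambda}(p_i')\;\geq\;\frac{\bar D_\lambda^{\,n+1}}{(n+1)D^n}.
\]
For ample $\Q$-line bundles with semi-positive metrics and generic sequences, this is Zhang's inequality \cite[Thm.~1.10]{Z1}.
Replace the $f_j$ by nearby rational combinations of the same finitely many maps, and add a small multiple of an ample semi-positive line bundle.
The result is ample, and it remains semi-positive after the twist by $\lambda\chi$.
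Both sides depend continuously on the coefficients, because all heights involved are bounded along the sequence.
This proves the claim.

Canonical metrics are nef, so $\bar D^{n+1}\geq0$.
Together with \eqref{eq:small} we obtain
\[
\liminf_i\,a\lambda\, m_i(\chi)\;\geq\;a\lambda\,\frac{\int\chi\,\alpha^n}{\int\alpha^n}+O(\lambda^2).
\]
Now let $\lambda$ tend to zero from both sides.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Sh}}

It remains to reach a contradiction in both cases.

\subsubsection{Heights tending to infinity}

Since $D$ is big, $D-cH$ is $\R$-linearly equivalent to an effective divisor for some $c>0$.
The $p_i'$ are generic, so $h_{\bar D}(p_i')\geq c\,h_i-O(1)$ for large $i$.
This contradicts \eqref{eq:small}.

\subsubsection{Bounded heights}

Let $f\in\cM_0$ and $\beta=f^*\kappa$.
Choose $Y$ and $k$ so that $f$ is defined there as well.
For each $t\geq0$, apply Lemma \ref{Lem:equi} to the tuple $(f_1,\dots,f_s,\sqrt t\,f)$.
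The means $m_i(\chi)$ do not depend on $t$.
Hence $(\alpha+t\beta)^n$ is a constant multiple of $\alpha^n$ on the open set where $\alpha$ is positive definite.
Differentiating at $t=0$ gives, on this set,
\[
\beta\wedge\alpha^{n-1}=c_f\,\alpha^n
\]
with a constant $c_f$.

Suppose that $df$ vanishes on the tangent space at the point $z$ of Lemma \ref{Lem:imm}.
Then $c_f=0$.
As $\beta$ is semi-positive, it vanishes on a non-empty open set, and so $df=0$ on all of $\tilde Z$.
Vanishing at $z$ imposes finitely many linear conditions on $f\in\cM_0$.
Thus $df=0$ for all $f$ in a subspace of finite codimension in $\cM_\R$.
This contradicts Corollary \ref{Cor:codim}.
\qed

\section{Automorphisms of order three}
\label{s:three}

So far we have only used that small subgroups are theta levels.
Over the Eisenstein integers there is a large one, and it replaces the level structure by a single cubic character.
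Let $\varrho$ be a primitive cube root of unity, $\OO=\Z[\varrho]$, $E=\Q(\varrho)$ and $\theta=\sqrt{-3}$.

\subsection{A large theta level}

Let $\Lambda$ be a unimodular hermitian $\OO$-lattice of signature $(6,1)$, and $V=\Lambda_\Q$.
In \ref{ss:Weil} we take $\varepsilon=\pm1/\theta$.
Write $\hat\OO^1$ for the units of norm one in $\hat\OO$.

\begin{Lemma}
\label{Lem:level}
For every sufficiently small open subgroup $J\subset\hat\OO^1$, the group
\[
K=\{g\in\U(\hat\Lambda):\;g\equiv1\bmod\theta,\;\det g\in J\}
\]
is a theta level.
\end{Lemma}

\begin{proof}
The lattice $\Lambda$ is self-dual for the symplectic form, and $\langle\lambda,\lambda'\rangle\equiv\Tr h(\lambda,\lambda')\bmod2$.
Hence $\lambda\mapsto(-1)^{h(\lambda,\lambda)}\tau(\lambda)$ is a representation of $\hat\Lambda$ on $\cS$.
By the Stone--von Neumann theorem, its invariants form a line.
The group $\U(\hat\Lambda)$ acts on this line by a character $\prod_p\xi_p$ of finite order.
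It suffices to show that $\xi_p$ factors through the determinant, where for $p=3$ we only ask for this on the elements $g\equiv1\bmod\theta$.

Let $\pi=p$ for $p\neq3$ and $\pi=\theta$ for $p=3$.
Let $U_j\subset\U(\Lambda_p)$ be the congruence subgroup of level $\pi^j$.
Suppose that $\xi_p$ is trivial on $U_{j+1}$ with $j\geq1$.
Writing $g=1+\pi^jB$ identifies $U_j/U_{j+1}$ with a space of matrices $B$.
This space consists of all matrices over $\mathbb F_p$ if $p$ splits, and of the skew-hermitian ones if $p$ is inert.
If $p=3$, it consists of the symmetric ones for odd $j$ and the skew-symmetric ones for even $j$.
In each case the trace form is non-degenerate, so $\xi_p$ is given by pairing with a matrix.
This matrix commutes with the finite classical group $U_0/U_1$, hence it is scalar.
Since $\det g\equiv1+\pi^j\,\mathrm{tr}\,B\bmod\pi^{j+1}$, we can multiply $\xi_p$ by a character of the determinant to make it trivial on $U_j$.

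By induction, we may assume that $\xi_p$ is trivial on $U_1$.
This settles $p=3$.
For $p\neq3$, every character of $\mathrm{GL}_7(\mathbb F_p)$ or $\U_7(\mathbb F_p)$ factors through the determinant.
\end{proof}

\subsection{Rational fixed curves}

Let $X$ be a K3 surface with a non-symplectic automorphism of order three whose fixed locus contains no curve of positive genus.
Such surfaces have up to six moduli \cite{AS}.
Let $T_0\supset T$ be the orthogonal complement of the invariant part of $H^2(X_\C,\Z(1))$.
It is an $\OO$-lattice of some rank $m$ with $\theta T_0^\vee\subset T_0$.
By \cite[\S2]{AS}, our assumption means that $|T_0^\vee/T_0|=3^m$, and it forces $m\leq7$.
Thus $T_0=\theta T_0^\vee$.
Equivalently, $T_0$ is unimodular for the hermitian form $h$.

Suppose that $X$ and $\NS(X)$ are defined over $L\supset E$.
Then so is the automorphism, by \cite[Prop.~2.1]{HS}.
Hence $\rho_\sigma$ is unitary, and Proposition \ref{Prop:rec} applies.
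The invariant lattice lies in $\NS(X)$, so Galois acts trivially on $T_0^\vee/T_0\cong T_0/\theta T_0$.
In particular,
\[
\chi_X(\sigma)={\det}_\OO\,\rho_\sigma\bmod3
\]
is a character with values in $(1+\theta\OO)/(1+3\OO)\cong\mu_3$.
Let $\cE$ denote the elliptic curve $y^2=x^3+1$.

\begin{Proposition}
\label{Prop:three}
There is a number field $k_0$ with the following property.
Let $X$ be as above, with $\NS(X)$ defined over a number field $L\supset k_0$ and with $\chi_X$ trivial.
Then $|\disc\NS(X)|$ is bounded in terms of $\rank\cE(L)$.
\end{Proposition}

\begin{proof}
The lattice $\Lambda=T_0\perp\langle1\rangle^{7-m}$ is unimodular of signature $(6,1)$.
There are finitely many such lattices, so we may fix $\Lambda$.
Take $K$ as in Lemma \ref{Lem:level} with $J\subset1+3\hat\OO$.
The determinant maps $\Sh(V)$ over $E$ to the zero-dimensional Shimura variety $\U(1)(\Q)\backslash\U(1)(\A_f)/J$.
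Choose $k_0\supset E$ so that all points of the latter are $k_0$-rational, and so that $A$ is isogenous over $k_0$ to a power of $\cE$.

For $\sigma\in\Aut(\C/L)$, Proposition \ref{Prop:rec} then gives $\det\rho_\sigma\in\mu_6\cdot J$.
Since $\mu_6$ injects into $(\OO/3\OO)^\times$ and $\chi_X$ is trivial, we get $\det\rho_\sigma\in J$.
Hence $\rho_\sigma\in K$, and $[z,1]$ is $K$-split over $L$.
By Theorem \ref{Thm:Sh}, there are finitely many possibilities for $T=T_z\cap\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The surfaces $X_s$ form a smooth family over the complement $S$ of the hyperplanes $s_i=0$ and $s_i=\pm s_j$ in affine $5$-space over $E$.
Their singular fibres are as follows:
$$
\begin{array}{cccc}
\hline
t & 0 & \infty & s_1^2,\dots,s_5^2\\
\hline
\text{fibre} & II & II & IV\\
\hline
\end{array}
$$
At $t=s_i^2$, the leading Taylor coefficient of $(\disc p)^2\,t\,p(t)^2$ is a square in $k$.
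So all fibre components are defined over $k$.
If the sections are too, then $\NS(X_s)$ is defined over $k$.

The automorphism $x\mapsto\varrho x$ is non-symplectic.
Outside the singular fibres, it fixes only the zero section and the rational curve $x=0$.
Hence Proposition \ref{Prop:three} is available, with $m=5$.
We claim that the monodromy of $T_0$ over $S(\C)$ has determinant one over $\OO$.

The periods of $X_s$ are the hypergeometric integrals
\[
(\disc p)^{-1/3}\int t^{-1/6}\prod_i(t-s_i^2)^{-1/3}\,dt.
\]
When one singular point of the integrand turns once around another, the integrals undergo a complex reflection.
Its non-trivial eigenvalue is read off from the integral between the two points \cite[\S9]{DM}.
It suffices to consider small loops around the hyperplanes, since they generate $H_1(S(\C),\Z)$.
\begin{enumerate}[(i)]
\item
Near $s_i=\pm s_j$, the vanishing integral behaves like $(s_i^2-s_j^2)^{1/3}$ and contributes $e^{2\pi i/3}$.
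As $\disc p$ has a double zero, the factor in front multiplies all five periods by $e^{-4\pi i/3}$.
The determinant is $e^{2\pi i(1-10)/3}=1$.
\item
Near $s_i=0$, the vanishing integral behaves like $(s_i^2)^{1/2}=s_i$, and $\disc p$ does not vanish.
The determinant is again $1$.
\end{enumerate}
This proves the claim.
Therefore the \'etale local system $\det_\OO(T_0/3T_0)$ on $S$ is geometrically constant, and it becomes trivial over a fixed number field $k_1$.
For all surfaces in the theorem, $\chi_{X_s}$ is thus trivial over the one field $L=k\,k_0k_1$.
By the Mordell--Weil theorem and Proposition \ref{Prop:three}, their discriminants are bounded.
The Mordell--Weil lattices then have bounded rank and determinant, and their pairings take values in $\frac13\Z$.
Both kinds of lattices are therefore finite in number.
\qed

\begin{Remark}
The very general $X_s$ has N\'eron--Severi lattice $U+5A_2(-1)$.
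These are the K3 surfaces which uniformise the four-dimensional moduli space of cubic surfaces in \cite{DGK}.
Over $\bar\Q$, the Noether--Lefschetz divisors give infinitely many lattices in the family.
\end{Remark}

\section{Complements and problems}
\label{s:last}

\subsection{Brauer groups}

V\'arilly-Alvarado conjectured a companion to Shafarevich's statement: in bounded degree and for a given N\'eron--Severi lattice, Brauer groups modulo constants should be bounded \cite{VA}.
For the $\ell$-primary part in a family over a curve, see \cite{CC}.
Applied to other lattices $M$, Proposition \ref{Prop:M} gives such a bound up to one factor at each inert prime.

\begin{Theorem}
\label{Thm:Br}
In the situation of Theorem \ref{thm}, there is an integer $C'>0$, depending only on $\OO$ and $\rank A(L)$, such that
$C'\cdot\Br(X_{\bar\Q})^{\Gal(\bar\Q/L)}$
has squarefree exponent.
Every prime dividing this exponent lies below a prime of $F$ which is inert in $E$.
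\end{Theorem}

\begin{proof}
As a Galois module, $\Br(X_{\bar\Q})=T_\Q/T^\vee$.
By \ref{ss:proof}, the lattices $T^\vee$ and $M=\OO_ET$ are commensurable with bounded indices.
So we may work with the invariants of the $\OO_E$-module $T_\Q/M$ instead.
Take an invariant element with annihilator $\fp^e$, represented by $b\in T_\Q\otimes_EE_\fp$.
Put $e'=e$ if $\fp\neq\bar\fp$, and $e'=\lfloor e/2\rfloor$ otherwise.
It suffices to show that $\fp^{e'}$ divides a bounded integer.

Let $\pi$ be a uniformiser at $\fp$ and $b'=2N_1\pi^{e-e'}b$.
Define a lattice $M'\subset M$ by
\[
\hat M'=\{x\in\hat M:\;h_1(x,b')\in\hat\OO_E\},\;\;\;\text{ so that }\;\;(\hat M')^\sharp=\hat M^\sharp+\hat\OO_E\,b'.
\]
We check \eqref{eq:triv} for $M'$.
Since $(\rho_\sigma-1)b'\in2N_1\pi^{e-e'}M_\fp$, the map $\rho_\sigma-1$ sends $(\hat M')^\sharp$ into $2N_1\hat M$.
It remains to see that the image pairs with $b'$ into $2N_1\hat\OO_E$.
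For $x\in\hat M^\sharp$ this follows from
\[
h_1((\rho_\sigma-1)x,b')=h_1(x,(\rho_\sigma^{-1}-1)b').
\]
For $x=b'$ the pairing is zero if $\fp\neq\bar\fp$, because $M_\fp$ is then isotropic.
Otherwise it lies in $2N_1\fp^{e-2e'}\hat\OO_E$.

By Proposition \ref{Prop:M}, the index of $M'$ in its dual is bounded.
Hence a bounded multiple of $b'$ lies in $M_\fp$, as required.
\end{proof}

\subsection{Fields of finite rank}

Because the degree is absent from Theorem \ref{thm}, it applies at once to all number fields inside an algebraic extension over which $A$ has finite rank.
Such statements are not predicted by Shafarevich's conjecture.

\begin{Example}
\label{Ex:tower}
Let $E$ be imaginary quadratic, $k/E$ a finite abelian extension and $\ell$ a prime.
The Tate module of the Weil restriction of $A_k$ to $\Q$ is a sum of representations induced from Hecke characters of $E$.
So this Weil restriction is an isogeny factor of a power of a modular Jacobian.
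By \cite[Thm.~14.4]{Ka}, $A$ has finite rank over $k(\mu_{\ell^\infty})$.
Hence the surfaces of Theorem \ref{thm} have only finitely many N\'eron--Severi lattices over this whole cyclotomic tower.
\end{Example}

\begin{Remark}
Class groups, which govern the singular case, reappear through descent.
Suppose that $L$ contains $E(A[\ell])$.
Then $\rank A(L)$ is bounded in terms of $\ell$, the degree of $L$ and the $\ell$-rank of the class group of $L$.
So in bounded degree, the discriminants in Theorem \ref{thm} can only grow if these $\ell$-ranks grow, for every $\ell$.
\end{Remark}

\subsection{Open problems}
\label{ss:open}

Our constants are not effective.
Moreover, even for surfaces over a fixed number field, the field where the N\'eron--Severi group and the level structure are defined varies with the surface.
We have no unconditional bound for the rank of $A$ over these fields.
This is what separates Theorem \ref{thm} from Shafarevich's conjecture for multiplication by $\OO$.
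The method also needs holomorphic 1-forms, and orthogonal Shimura varieties of dimension at least three have none.

\begin{Problem}
The following cases are left open:
\begin{enumerate}
\item
Prove Theorem \ref{thm2} for all cubic twists of the surfaces $X_s$ at once.
\item
Remove the inert primes from Theorem \ref{Thm:Br}.
\item
Find an analogue of Theorem \ref{thm} for K3 surfaces whose field of Hodge endomorphisms is totally real.
\end{enumerate}
\end{Problem}

\end{document}
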